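\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\bk}{\mathbf k}
\newcommand{\tG}{\widetilde G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}

\title{The Torelli group has infinite Assouad--Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

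\begin{document}

\begin{abstract}
We show that the Torelli group of a closed surface of genus at least $3$ has infinite Assouad--Nagata dimension, although its asymptotic dimension is finite. In particular, unlike the mapping class group, it has no quasi-isometric embedding into a finite product of trees. The proof carries a construction of quasi-flats for conjugation invariant word metrics, due to Brandenbursky--Gal--K\k{e}dra--Marcinkowski and Chu--Domat--Gao--Prasanna--Wright, over to finite generating sets. The same method applies to a normal subgroup of a right-angled Artin group that has a finite classifying space.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the Torelli group, with its own word metric, contains grids of every dimension whose opposite faces are very far apart compared with their mesh. The grids exist because certain conjugations are cheap. We measure their size with quasi-morphisms on the mapping class group of a planar surface.

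\subsection{The Torelli group}
An \emph{$r$-chain} in a metric space $X$ is a sequence in which consecutive points are at distance at most $r$. The \emph{Assouad--Nagata dimension} of $X$ is at most $k$ if there is a constant $c$ such that, for every $r>0$, one can color $X$ with $k+1$ colors so that monochromatic $r$-chains have diameter at most $cr$. Replacing $cr$ by an arbitrary function of $r$ gives the asymptotic dimension. For finitely generated groups, both dimensions are monotone under quasi-isometric embeddings. Asymptotic dimension is also monotone under passing to arbitrary finitely generated subgroups.

Let $S$ be a closed oriented surface of genus $g\ge3$. The Torelli group $\cI_g$ is the kernel of the action of $\Mod(S)$ on $H_1(S)$, and it is finitely generated \cite{Johnson}. Bestvina--Bromberg--Fujiwara proved that $\Mod(S)$ has finite asymptotic dimension \cite{BBF1}, so the same holds for $\cI_g$. Hume proved that $\Mod(S)$ embeds quasi-isometrically in a finite product of trees, and hence has finite Assouad--Nagata dimension \cite{Hume}. Since $\cI_g$ is at least exponentially distorted in $\Mod(S)$ \cite{BFP}, this leaves open whether either of Hume's conclusions holds for $\cI_g$. We know of no earlier result deciding this for any $g\geq 3$. Both conclusions fail.

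\begin{theorem}\label{T:Torelli}
For every $g\ge3$, the group $\cI_g$ and all of its asymptotic cones have infinite Assouad--Nagata dimension.
\end{theorem}

\begin{corollary}\label{C:embed}
For $g\ge 3$, there is no quasi-isometric embedding of $\cI_g$ into a finite product of quasi-trees, into a mapping class group of a finite type surface, or into a connected Lie group with a left invariant Riemannian metric.
\end{corollary}

Indeed, at large scales each of these targets has finite Assouad--Nagata dimension, by \cite{LS}, \cite{Hume} and \cite{HP} respectively.

\begin{remark}
A group has property (QT) if it acts on a finite product of quasi-trees so that orbit maps are quasi-isometric embeddings. Mapping class groups have this property \cite{BBF2}, and Corollary \ref{C:embed} shows that Torelli groups do not.
\end{remark}

\begin{remark}
The bound on the genus is optimal, since $\cI_2$ is free \cite{Mess}. Theorem \ref{T:Torelli} also holds for a surface with one puncture, because the Birman exact sequence has a quasi-isometric section \cite{Mosher}.
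\end{remark}

\subsection{Abelian behavior from cheap conjugation}
If a group has a conjugation invariant word metric, then changing one exponent in a product $p_1^{k_1}\cdots p_m^{k_m}$ by one moves the product a bounded distance. One obtains a Lipschitz map from $\Z^m$, and independent quasi-morphisms show that it is a quasi-isometric embedding. This argument is due to Brandenbursky--Gal--K\k{e}dra--Marcinkowski \cite{BGKM}; see also \cite{CZ}. Our starting point is the paper of Chu--Domat--Gao--Prasanna--Wright \cite{CDGPW}. They use it, with quasi-morphisms that vanish on reducible elements, to prove that many locally infinite graphs have infinite asymptotic dimension.

For a finite generating set conjugation is not free, but it is enough for it to be cheap. Write $S$ as the double of a sphere $Y$ with $g+1$ boundary components, and let $\iota$ be the reflection. For $f_1,f_2\in\Mod(Y)$, let $(f_1,f_2)\in \Mod(S)$ act as $f_1$ on $Y$ and as $\iota f_2\iota$ on $\iota Y$. The elements
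\[
\Delta(h)=(h,h)\qquad\text{and}\qquad L(w)=(w,1)
\]
lie in $\cI_g$ for every $h\in\Mod(Y)$ and every $w$ in the commutator subgroup. Conjugating $L(w)$ by $\Delta(h)$ gives $L(hwh^{-1})$. So the cost of conjugating by $h$ is controlled by the length of $h$ in $\Mod(Y)$, even when $L(h)$ is very long in $\cI_g$. This is familiar from Mihailova's fiber products \cite{Mih}.

For suitable $a_1,\dots,a_m,b\in\Mod(Y)$ and a large integer $s$, we set
\begin{equation}\label{E:grid}
p_i=a_i^sb^s(a_ib)^{-s},\qquad f_s(k_1,\dots,k_m)=L(p_1^{k_1}\cdots p_m^{k_m}).
\end{equation}
When $N$ is large, adjacent points of the box $\{0,\dots,N\}^m$ have images at distance $O(sN)$, with a constant independent of $s$.

\subsection{From quasi-morphisms to large grids}
Most of the work is to show that opposite faces of the box are much farther apart than $sN$. No function that is Lipschitz on $\Mod(S)$ can detect this, since the whole grid has diameter $O(sN)$ there.

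The outline is as follows. The action on homology gives a homomorphism $\phi$ from $\Mod(Y)$ to a vector space $V$. Under $\phi$ the word $p_i$ traces out a triangle, and we arrange that its first side points in a direction that no reducible mapping class can achieve. A path in $\cI_g$ projects to two paths, one for each half of $S$. We show that whenever one of them moves in such a direction, the other must move with the same velocity in $V$. We then build quasi-morphisms that record signed progress in one given direction and ignore all other directions. Along a path of length $O(sN)$ in $\cI_g$, the two halves must record nearly the same progress. But between opposite faces of the grid, one half records progress comparable to $sN$ and the other records none. Theorem \ref{T:criterion} states this argument in a general form.

\subsection{Subgroups of right-angled Artin groups}
When $Y$ has four boundary components, its mapping class group is free modulo boundary twists. This lets us run the argument outside of mapping class groups.

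\begin{theorem}\label{T:RAAG}
Some right-angled Artin group has a normal subgroup, with quotient $\Z^2$, that has a finite classifying space and infinite Assouad--Nagata dimension.
\end{theorem}

\subsection{Previous work}
Nowak found the first finitely generated groups with finite asymptotic dimension and infinite Assouad--Nagata dimension \cite{Nowak}. These are wreath products. Brodskiy--Dydak--Lang treated more general wreath products using grids \cite{BDL}, and Lemma \ref{L:hex} below is their method. Their grids lie in an infinitely generated locally finite subgroup, which is not available in $\cI_g$. Sledd constructed examples where the two dimensions are finite and different \cite{Sledd}. In the direction opposite to Corollary \ref{C:embed}, Hagen--Sisto recently studied which products of trees embed into Torelli groups \cite{HS}.

The two halves of $S$ are the disjoint witnesses for the separating curve graph; see \cite{Vokes,CDGPW}. Our quasi-morphisms use the counting construction of Fujiwara and Bestvina--Fujiwara \cite{Fuj,BF}, applied to a family of segments. The quantity they approximate is a Hadwiger invariant from the theory of scissors congruence. The induction in Lemma \ref{L:generic} is modeled on the work of Behrstock--Minsky \cite{BM}.

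\subsection{Final remarks}
The asymptotic cones of $\Mod(S)$ have finite topological dimension \cite{BM}. We do not know whether this holds for $\cI_g$. Our lower bound comes from a compactness argument, and is not sharp enough to produce topological cubes. It would also be interesting to treat the Johnson kernel and the Torelli subgroup of $\mathrm{Out}(F_n)$.

\section{Planar mapping class groups}

\subsection{Background}
Let $\Sigma$ be either $S$ or a sphere with at least four punctures, and let $G$ be a finite index subgroup of $\Mod(\Sigma)$ with a left invariant word metric $d$. The curve graph $\cC$ of $\Sigma$ is Gromov hyperbolic \cite{MM1}. Fix a complete marking of $\Sigma$ and one of its base curves $o$, and put $\rho(x,y)=d_\cC(xo,yo)$ for $x,y\in G$.

Subsurfaces are connected and essential; we allow annuli but not pairs of pants. Write $d_Z(x,y)$ for the subsurface distance in $Z$ between the images of the marking under $x$ and $y$. Thus $d_\Sigma$ and $\rho$ differ by a bounded amount. We use the following standard facts from \cite{MM2}; see also \cite{Beh,BM}. They hold for some constant $M\ge1$.

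\begin{enumerate}[(M1)]
\item \emph{Distance formula.} For any threshold $M'\geq M$, the sum of those $d_Z(x,y)$ that are at least $M'$ agrees with $d(x,y)$ up to additive and multiplicative constants depending on $M'$.
\item \emph{Bounded geodesic image.} If $Z$ is proper and $d_Z(x,y)\ge M$, then every geodesic from $xo$ to $yo$ contains a curve disjoint from $Z$.
\item \emph{Hierarchy paths.} Any $x,y\in G$ are joined by a sequence $x=z_0,\dots,z_\ell=y$ such that:
\begin{enumerate}[(a)]
\item $|i-j|/M-M\le d(z_i,z_j)\le M|i-j|$;
\item $d_Z(z_i,z_j)\le d_Z(x,y)+M$ for every $Z$;
\item there are vertices $\alpha_0,\dots,\alpha_\ell$, in order along a geodesic of $\cC$ and not necessarily distinct, with $d_\cC(z_io,\alpha_i)\le M$;
\item if $Z$ is proper and $d_Z(x,y)\ge M$, then some $z_i^{-1}(\partial Z)$ belongs to a fixed finite set of multicurves.
\end{enumerate}
\item \emph{Projection of markings.} For each $Z$ there is a map $\pi_Z$ from $G$ to the marking graph of $Z$ (its curve graph, if $Z$ is an annulus). These maps are uniformly Lipschitz, are coarsely equivariant under the stabilizer of $Z$, and change $d_U$ by at most $M$ for every subsurface $U$ of $Z$.
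\end{enumerate}
Let $D_Z(x,y)$ be the distance between $\pi_Z(x)$ and $\pi_Z(y)$. Facts (M1) and (M2) also hold in the marking graph of $Z$, with uniform constants.

\begin{lemma}\label{L:passing}
\begin{enumerate}[(1)]
\item For each $K$ there is $C(K)$ such that $d_Z(x,y)\le K$ implies $D_Z(x,y)\le C(K)\,(1+\sup_{U\subsetneq Z}D_U(x,y))$.
\item There is $C$ such that $D_Z(z_i,z_j)\le C(1+D_Z(x,y))$ along any hierarchy path from $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is trivial for annuli, where the supremum is read as $0$. Otherwise, by (M2), each $U\subsetneq Z$ with $d_U(x,y)$ large is disjoint from one of boundedly many curves $\alpha$ in $Z$. So $U$ is the annulus around such an $\alpha$ or lies in a component of $Z-\alpha$. Now apply (M1) in $Z$ and in these components. Part (2) follows from (M1) and (M3b).
\end{proof}

\subsection{Reducible directions}\label{SS:phi}
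From now until Section \ref{S:apps}, $\Sigma$ is the interior of $Y$, a sphere with $g+1\ge4$ punctures, and $G$ is its pure mapping class group. Thus $G$ is the quotient of $\Mod(Y)$ by the boundary twists. For basic facts on Dehn twists see \cite{FM}.

The space $E=H_1(Y;\R)$ is spanned by the boundary classes $e_0,\dots,e_g$, with the single relation $\sum e_i=0$. It embeds in $H_1(S;\R)$ as an isotropic subspace. Hence the additive group $\Sym^2E$ acts faithfully on $H_1(S;\R)$, with $e^2$ acting by $z\mapsto z+\langle e,z\rangle e$. The Dehn twist $T_\alpha$ about a curve $\alpha\subset Y$ acts as $[\alpha]^2$, and such twists generate $\Mod(Y)$. So the action on homology defines a homomorphism $\Theta\colon\Mod(Y)\to\Sym^2E$. It descends to
\[
\phi\colon G\to V=\Sym^2E/\operatorname{span}(e_0^2,\dots,e_g^2).
\]
We have $\dim V\ge(g+1)(g-2)/2\ge2$. The twists about curves enclosing two punctures show that $\phi(G)$ spans $V$. Fix an inner product on $V$, and fix $\Lambda\ge1$ so that $\phi$ is $\Lambda$-Lipschitz.

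An essential curve $\alpha$ divides the punctures into sets $I$ and $I^c$, each with at least two elements. Its stabilizer in $G$ is generated by twists about curves disjoint from $\alpha$. So $\phi$ maps this stabilizer into
\[
V_I=\operatorname{span}\Big\{\Big(\sum_{i\in J}e_i\Big)^2 : J\subset I\text{ or }J\subset I^c\Big\}.
\]
This subspace is proper. To see this, choose distinct $i,j\in I$ and $k,l\in I^c$. Define a symmetric bilinear form on $E$ that takes the value $1$ on $(e_i,e_k)$ and $(e_j,e_l)$, the value $-1$ on $(e_i,e_l)$ and $(e_j,e_k)$, and $0$ on the other pairs of boundary classes. It induces a nonzero functional on $V$ that vanishes on $V_I$.

Let $\cR$ be the union of the finitely many $V_I$. Vectors outside $\cR$ are called \emph{generic}.

\subsection{Paths through a bottleneck}
Fix $A\ge1$. A \emph{path of length $n$} is a map $\sigma\colon\{0,\dots,n\}\to G$ whose steps have size at most $A$. Constants denoted $C$ depend only on $G$ and $A$, and may change from line to line.

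Given such a path, define a function on $\cC$ by the Gromov product
\[
P(\alpha)=\tfrac12\big(d_\cC(\sigma(0)o,\alpha)+\rho(\sigma(0),\sigma(n))-d_\cC(\alpha,\sigma(n)o)\big),
\]
and write $P(x)=P(xo)$ for $x\in G$. This function is $1$-Lipschitz, with values in $[0,\rho(\sigma(0),\sigma(n))]$. By hyperbolicity, along any geodesic it stays within a bounded distance of the interval spanned by its values at the endpoints. For $a$ in the range of values above, let $t(a)$ be the first time at which $P(\sigma(t))\ge a$. Note that $t(a)$ is nondecreasing in $a$.

\begin{lemma}\label{L:track}
There is $C_1\ge1$, depending only on $G$ and $A$, with the following property. If $P(x)\le a$, $P(x')\ge a'$ and $a'-a\ge C_1$, then there is $t\in[t(a),t(a')]$ such that
\[
d(x,\sigma(t))\le C_1\Big(d(x,x')+\frac n{a'-a}\Big).
\]
\end{lemma}

\begin{proof}
We first find a constant $B$ such that, for any $\lambda$,
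\begin{equation}\label{E:bottle}
P(x),P(y)\le \lambda\ \text{ and }\ P(x'),P(y')\ge \lambda+B
\quad\Longrightarrow\quad d(x,y)\le C\big(d(x,x')+d(y,y')\big).
\end{equation}
If $B$ is large, the geodesics $[xo,yo]$ and $[x'o,y'o]$ are far apart. Two curves disjoint from the same proper subsurface $Z$ are at distance at most $2$. So by (M2) one of $d_Z(x,y)$ and $d_Z(x',y')$ is less than $M$. In either case
\[
d_Z(x,y)\le d_Z(x,x')+d_Z(y,y')+C.
\]
The same inequality holds for $Z=\Sigma$. Indeed, a point of $[xo,x'o]$ where $P$ is close to $\lambda+B/2$ is far from the two geodesics above, so it is near $[yo,y'o]$ since quadrilaterals are thin. Summing over $Z$ with (M1), and noting that $x\ne x'$, gives \eqref{E:bottle}.

Let $A'$ bound the change in $P$ along one step of $\sigma$, and put $B'=B+A'$. Consider the levels $a_j=a+jB'$ that lie in $[a,a']$. If $C_1\geq B'$, two consecutive levels satisfy
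\[
t(a_{j+1})-t(a_j)\le 2B'n/(a'-a).
\]
Apply \eqref{E:bottle} with $y=\sigma(t(a_j))$, $y'=\sigma(t(a_{j+1}))$ and $\lambda=a_j+A'$.
\end{proof}

\subsection{Paths with generic slope}
A path $\sigma$ of length $n$ is \emph{$\delta$-straight with slope $\xi\in V$} if
\[
|\phi\sigma(t')-\phi\sigma(t)-(t'-t)\xi|\le\delta n\qquad\text{for all }t,t'.
\]
A generic slope forces steady progress in the curve graph.

\begin{lemma}\label{L:generic}
Let $\Xi$ be a compact set of generic vectors and let $\e,K>0$. There are $\delta>0$ and $n_0$ such that the following holds. Let $\sigma$ be a $\delta$-straight path of length $n\ge n_0$ with slope in $\Xi$, and let $z_0,\dots,z_\ell$ be a hierarchy path from $\sigma(0)$ to $\sigma(n)$. Then:
\begin{enumerate}[(1)]
\item $D_Z(\sigma(t),\sigma(t'))\le\e n$ for all $t,t'$ and all proper $Z$;
\item $\rho(\sigma(0),\sigma(n))\ge K$, and $\rho(z_i,z_j)\ge K$ whenever $j-i\ge\e n$;
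\item every $z_i$ is within $\e n$ of a point of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\dist(\Xi,\cR)>0$.

(1) We induct on the complexity of $Z$, starting with annuli, and prove the statement for all $\e$ at each stage. Fix a large integer $N$, depending on $\e$ and $\gamma$, and suppose $D_Z(\sigma(t),\sigma(t'))>\e n$. Divide $[t,t']$ into at most $N$ intervals of length at most $2n/N$. Call an interval \emph{heavy} if the value of $D_Z$ on its endpoints is at least $\e n/2N$. The heavy intervals contribute more than $\e n/2$, and $\pi_Z$ is Lipschitz. So the initial times $t_1$ and $t_2$ of the first and last heavy intervals satisfy
\[
t_2-t_1\ge\e n/C-2n/N.
\]

By induction, for $\delta$ small and $n$ large, we may assume that $D_U\le \e n/(4NC(M))$ along $\sigma$ for all $U\subsetneq Z$. Lemma \ref{L:passing}(1) then shows that $d_Z>M$ on the endpoints of each heavy interval. Let $\alpha$ be an essential boundary curve of $Z$. By (M3a) and (M3d), there are $y_1,y_2\in G$ with $d(\sigma(t_i),y_i)\le Cn/N$ such that $y_1^{-1}\alpha$ and $y_2^{-1}\alpha$ lie in a fixed finite set of curves. Thus $y_1^{-1}y_2$ lies in one of finitely many cosets of curve stabilizers, and $\phi(y_2)-\phi(y_1)$ is within $C$ of $\cR$. Comparing with straightness gives
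\[
(t_2-t_1)\gamma\le Cn/N+\delta n.
\]
The two displayed inequalities are incompatible for $N$ large and $\delta$ small.

(2) By (1) and Lemma \ref{L:passing}(2), we may assume that $D_Z(z_i,z_j)\le\e'n$ for all $i,j$ and all proper $Z$, with $\e'$ as small as we like. If $\rho(z_i,z_j)<K$, then Lemma \ref{L:passing}(1) for $\Sigma$ bounds $d(z_i,z_j)$ by $C'(1+\e'n)$, where $C'$ depends on $K$ but not on $\e'$. For $j-i\ge\e n$ this contradicts (M3a). For $(i,j)=(0,\ell)$ it contradicts $|\phi\sigma(n)-\phi\sigma(0)|\ge(\gamma-\delta)n$.

(3) It is enough to obtain the bound $C\e n$. Put $j=i+\lceil\e n\rceil$. If $j>\ell$, then $z_i$ is within $C\e n$ of $\sigma(n)$. Otherwise, (M3c) and part (2) with a larger $K$ give $P(z_j)-P(z_i)\ge\max(C_1,1/\e)$. Apply Lemma \ref{L:track} with $x=z_i$ and $x'=z_j$.
\end{proof}

\section{Quasi-morphisms that detect one direction}

\subsection{Statement of the main result}
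Fix a generic unit vector $\tau$. Define $F\colon V\to\R$ by $F(\lambda\tau)=\lambda$, and $F=0$ off the line $\R\tau$. This function is odd and homogeneous but not additive, so its sum over the sides of a triangle can be nonzero. Recall that the defect of $q\colon G\to\R$ is $\sup|q(xy)-q(x)-q(y)|$. Put $C_0=2A\Lambda+3$.

\begin{proposition}\label{P:qm}
For every $\e\in(0,1)$ there are $\delta>0$ and $n_0$ such that, for each $n\ge n_0$, there is a function $q\colon G\to\R$ with $q(x^{-1})=-q(x)$, with defect at most $\e n$, and with the following properties. Let $\sigma$ be a path of length $n$ and let $h=\sigma(0)^{-1}\sigma(n)$.
\begin{enumerate}[(1)]
\item We have $|q(h)|\le C_0n$.
\item If $\sigma$ is $\delta$-straight with slope $\xi$, and either $\xi\in\R\tau$ or $\dist(\xi,\R\tau)\ge\e$, then $|q(h)-nF(\xi)|\le C_0\e n$.
\end{enumerate}
\end{proposition}

\subsection{The construction}
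We use positive real parameters $r,\eta$ and positive integers $K\ge W$. A \emph{block} is a tuple $(x,x',y',y)\in G^4$ such that
\[
d(x,x'),\,d(y',y)\le\eta r,\qquad \rho(x,x'),\,\rho(y',y)\ge K,\qquad |\phi(y)-\phi(x)-r\tau|\le\eta r.
\]
The set of blocks is invariant under left multiplication. A \emph{route} from $\alpha$ to $\beta$ consists of an edge path from $\alpha$ to $\beta$ in $\cC$, together with $k\ge0$ blocks and visits of the path to
\[
x_1o,\ x_1'o,\ y_1'o,\ y_1o,\ x_2o,\ \dots,\ y_k'o,\ y_ko
\]
in this order. Its \emph{value} is $d_\cC(\alpha,\beta)-(\text{length of the path})+kW$. Each block occupies a subpath of length at least $2K\ge2W$, so the values are integers that are bounded above. Let $c(\alpha,\beta)\ge0$ be the maximal value, and call a route \emph{optimal} if it attains this value. Define
\[
q(h)=\frac rW\big(c(o,ho)-c(ho,o)\big).
\]
Then $q(h^{-1})=-q(h)$, since $c$ is $G$-invariant. The next lemma is Fujiwara's argument \cite{Fuj}. We include it in order to keep track of the constants.

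\begin{lemma}\label{L:Fuj}
There are $\kappa$ and $B_W$, depending on $W$ but not on $r,\eta,K$, such that:
\begin{enumerate}[(1)]
\item every subpath of an optimal route is within Hausdorff distance $\kappa$ of any geodesic with the same endpoints;
\item $q$ has defect at most $rB_W/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a subpath of length $\lambda$ whose endpoints are at distance $\lambda'$. Replacing it by a geodesic destroys at most $\lambda/2K+2$ blocks. Optimality gives $\lambda-\lambda'\le\lambda/2+2W$, that is, $\lambda\le2\lambda'+4W$. So (1) follows from the Morse lemma.

The function $c$ is $2$-Lipschitz in each variable. If $\beta'$ lies on a geodesic from $\alpha$ to $\beta$, then
\[
0\le c(\alpha,\beta)-c(\alpha,\beta')-c(\beta',\beta)\le W+2\kappa.
\]
The first inequality comes from concatenating routes. The second comes from cutting an optimal route at a vertex within $\kappa$ of $\beta'$, which destroys at most one block. Now let $\beta'$ be a vertex uniformly close to all three sides of a geodesic triangle, and put $\psi(\alpha)=c(\alpha,\beta')-c(\beta',\alpha)$. For any two corners $\alpha,\beta$, the difference $c(\alpha,\beta)-c(\beta,\alpha)$ equals $\psi(\alpha)-\psi(\beta)$ up to an error depending only on $W$. Summing around the triangle gives (2).
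\end{proof}

\subsection{Proof of Proposition \ref{P:qm}}
Choose the following constants, in this order:
\begin{itemize}
\item an integer $W\ge10M/\e$, which determines $\kappa$ and $B_W$;
\item $\theta\in(0,\e]$ with $\theta B_W/W\le\e$;
\item $\eta>0$ such that $\e_1=9C_1\Lambda\eta$ is at most $\e/(4A\Lambda)$;
\item an integer $K\ge\max(W,\,8\kappa,\,2C_1,\,1/(\eta\theta))$.
\end{itemize}
We take $\delta\le\min(\e,\eta\theta/8)$, and will decrease $\delta$ and increase $n_0$ in Step 2. Set $r=\theta n$. By Lemma \ref{L:Fuj}, the defect of $q$ is at most $\e n$.

Let $c_+=\frac rWc(\sigma(0)o,\sigma(n)o)$, and let $c_-$ be the same quantity for the reverse of $\sigma$. Thus $q(h)=c_+-c_-$.

\medskip
\noindent\textbf{Step 1: The upper bound.}
Take an optimal route from $\sigma(0)o$ to $\sigma(n)o$, with blocks $(x_i,x_i',y_i',y_i)$ for $1\le i\le k$. Then $c_+\le kr$. If the route visits $\alpha$ before $\beta$, then Lemma \ref{L:Fuj}(1), applied to the subpaths from the start to $\beta$ and from $\alpha$ to the end, gives
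\[
P(\beta)-P(\alpha)\ge d_\cC(\alpha,\beta)-2\kappa.
\]
Hence the intervals
\[
[P(x_i)+\kappa,\ P(x_i')-\kappa],\qquad[P(y_i')+\kappa,\ P(y_i)-\kappa]
\]
have length at least $K/2$, have disjoint interiors, and occur in the same order as along the route. Apply Lemma \ref{L:track} to each of them, and use $n/K\le\eta r$. We obtain times $t_1\le t_1'\le t_2\le\dots\le t_k'$ such that $\sigma(t_i)$ and $\sigma(t_i')$ are within $3C_1\eta r$ of $x_i$ and $y_i'$ respectively. Therefore
\[
|\phi\sigma(t_i')-\phi\sigma(t_i)-r\tau|\le8C_1\Lambda\eta r.
\]
In particular $t_i'-t_i\ge r/(2A\Lambda)$, and so $c_+\le kr\le2A\Lambda n$. The same bound holds for $c_-$, which proves (1).

Now suppose $\sigma$ is $\delta$-straight with slope $\xi$. Then $|\xi|\le A\Lambda+1$, and
\begin{equation}\label{E:slope}
|(t_i'-t_i)\xi-r\tau|\le\e_1r\qquad(1\le i\le k).
\end{equation}
If $k\ge1$, this gives $\dist(\xi,\R\tau)\le2A\Lambda\e_1<\e$. The reverse path has slope $-\xi$. So if $\dist(\xi,\R\tau)\ge\e$, then $c_+=c_-=0$ and (2) holds.

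Suppose instead that $\xi=\lambda\tau$. After reversing $\sigma$ if necessary, $\lambda\ge0$. Applying \eqref{E:slope} to the reverse path gives $c_-=0$. Applying it to $\sigma$ and summing over $i$ gives $(1-\e_1)kr\le\lambda n$. Hence
\[
0\le q(h)=c_+\le(1+\e)\lambda n.
\]
This proves (2) when $\lambda<\e$. For $\lambda\ge\e$ it remains to bound $c_+$ from below.

\medskip
\noindent\textbf{Step 2: The lower bound.}
Let $z_0,\dots,z_\ell$ be a hierarchy path from $\sigma(0)$ to $\sigma(n)$, and put $\ell_0=\lfloor\eta r/M\rfloor$. Apply Lemma \ref{L:generic} to $\Xi=\{\lambda\tau:\e\le\lambda\le A\Lambda+1\}$, with our $K$ and with $\eta\theta/(8M\Lambda)$ in place of $\e$. For $\delta$ small and $n$ large, we get that $\rho(z_i,z_j)\ge K$ whenever $j-i\ge\ell_0$. We also get that every $\phi(z_i)-\phi(z_0)$ is within $\eta r/4$ of $\R\tau$.

Let $k=\lfloor(\lambda-\delta)n/r\rfloor$. For $0\le j\le k$, let $i_j$ be the first index at which the $\tau$-coordinate of $\phi(z_i)-\phi(z_0)$ is at least $jr$. This coordinate changes by at most $M\Lambda$ at each step. So for $n$ large,
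\[
|\phi(z_{i_{j+1}})-\phi(z_{i_j})-r\tau|\le\eta r/2+M\Lambda\le\eta r,
\qquad i_{j+1}-i_j\ge\frac r{2M\Lambda}\ge2\ell_0.
\]
Thus $(z_{i_j},\,z_{i_j+\ell_0},\,z_{i_{j+1}-\ell_0},\,z_{i_{j+1}})$ is a block for $0\le j<k$. Join the images in $\cC$ of these points, in order, by geodesics, and continue to $\sigma(n)o$. By (M3c), the length of this route exceeds $\rho(\sigma(0),\sigma(n))$ by at most $2M(3k+2)$. For $k\ge1$ its value is therefore at least $k(W-10M)\ge(1-\e)kW$. Whether or not $k\geq 1$, we conclude that
\[
c_+\ge(1-\e)kr\ge(1-\e)\big((\lambda-\delta)n-r\big)\ge\lambda n-(A\Lambda+3)\e n.
\]
This completes the proof. \qed

\section{Large grids}

\subsection{Statement of the criterion}
Let $G$, $\rho$ and $\phi$ be as in Section \ref{SS:phi}. Let $\tG$ be a finitely generated group with a surjection $h\mapsto\bar h$ onto $G$.

\begin{theorem}\label{T:criterion}
Let $\Gamma$ be a finitely generated group. Suppose there are homomorphisms $\Delta\colon\tG\to\Gamma$ and $L\colon[\tG,\tG]\to\Gamma$, and Lipschitz maps $u,v\colon\Gamma\to G$, with the following properties.
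\begin{enumerate}[\upshape(H1)]
\item $\Delta(h)L(w)\Delta(h)^{-1}=L(hwh^{-1})$ for all $h$ and $w$.
\item The distances $d(u(L(w)),\bar w)$ and $d(v(L(w)),1)$ are bounded.
\item There are constants $M'$ and $R_1,R_2,\dots$ such that, if $d_\Gamma(x,x')\le k$ and one of $\rho(u(x),u(x'))$ and $\rho(v(x),v(x'))$ is at least $M'$, then $|\phi u(x)-\phi v(x)|\le R_k$.
\end{enumerate}
Then $\Gamma$ and all of its asymptotic cones have infinite Assouad--Nagata dimension.
\end{theorem}

We assume these hypotheses for the rest of the section, and write $\phi(h)=\phi(\bar h)$ for $h\in\tG$.

Fix $m\ge1$. The group $\phi(G)$ spans $V$, so it is not contained in a finite union of proper affine subspaces. Since $\dim V\geq 2$, we can therefore choose $b,a_1,\dots,a_m\in\tG$, one at a time, with the following properties: each $\phi(a_j)$ is generic, and it is the only one of the $2m+1$ vectors
\[
\phi(a_1),\dots,\phi(a_m),\ \phi(b),\ \phi(a_1b),\dots,\phi(a_mb)
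\]
that lies on the line $\R\phi(a_j)$. For $s\ge1$, define $p_i\in[\tG,\tG]$ and $f_s\colon\Z^m\to\Gamma$ by \eqref{E:grid}.

\subsection{Opposite faces are far apart}

\begin{proposition}\label{P:faces}
For every integer $Q\geq 1$ there is an $s$ such that, for every $N\ge1$, points $\bk,\bk'$ on opposite faces of $\{0,\dots,N\}^m$ satisfy
\[
d_\Gamma(f_s(\bk),f_s(\bk'))>QsN.
\]
\end{proposition}

\begin{proof}
Suppose this fails for some $Q$. For each $s$ we then have $N$, $\bk$, $\bk'$ and a sequence
\[
f_s(\bk)=x_0,\ x_1,\ \dots,\ x_T=f_s(\bk'),\qquad T=QsN,
\]
with $d_\Gamma(x_t,x_{t+1})\le1$. Put $x_t=x_T$ for $t>T$. After passing to a subsequence of values of $s$, there is a fixed $j$ with $k_j=0$ and $k_j'=N$.

Let $\tau=\phi(a_j)/|\phi(a_j)|$, and let $F$ be the corresponding function. Choose $A$ larger than the Lipschitz constants of $u$ and $v$ and the lengths of the images in $G$ of $b$, the $a_i$ and the $a_ib$.

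\medskip
\noindent\textbf{Step 1: A limiting measure.}
Let $\Omega$ be the compact space of sequences, indexed by $\N$, of pairs of elements of the $A$-ball in $G$. Let $\mathsf S$ be the shift. A point $\omega\in\Omega$ is the sequence of increments of two infinite paths $u_\omega,v_\omega$ starting at $1\in G$. Let $\omega_s$ be the sequence of increments of $u(x_t)$ and $v(x_t)$, and let $\nu_s$ be the average of the point masses at $\mathsf S^t\omega_s$ for $0\le t<T$. Since $T\to\infty$, a subsequence of the $\nu_s$ converges weakly to a shift invariant probability measure $\nu$.

By Birkhoff's ergodic theorem, the limits
\[
\xi(\omega)=\lim_{n\to\infty}\frac{\phi u_\omega(n)}n,\qquad\zeta(\omega)=\lim_{n\to\infty}\frac{\phi v_\omega(n)}n
\]
exist almost everywhere. For such $\omega$ and any $\delta>0$, the first $n$ steps of $u_\omega$ and $v_\omega$ are $\delta$-straight, with slopes $\xi(\omega)$ and $\zeta(\omega)$, once $n$ is large.

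\medskip
\noindent\textbf{Step 2: Generic slopes agree.}
Let $\Omega_k$ be the clopen set where one of $\rho(1,u_\omega(k))$ and $\rho(1,v_\omega(k))$ is at least $M'$. By (H3), for all $k$ and $n$ the clopen set
\[
\{\omega:\ \omega\in\Omega_k,\ \ \mathsf S^n\omega\in\Omega_k,\ \ |\phi u_\omega(n)-\phi v_\omega(n)|>2R_k\}
\]
contains no shift of any $\omega_s$. So it is $\nu$-null. By Poincar\'e recurrence, almost every $\omega\in\Omega_k$ returns to $\Omega_k$ infinitely often, and hence has $\xi(\omega)=\zeta(\omega)$.

If $\xi(\omega)$ or $\zeta(\omega)$ is generic, then $\omega$ lies in some $\Omega_k$ by Lemma \ref{L:generic}(2). Nonzero multiples of $\tau$ are generic, so
\begin{equation}\label{E:agree}
F(\xi(\omega))=F(\zeta(\omega))\qquad\text{for $\nu$-almost every }\omega.
\end{equation}

\medskip
\noindent\textbf{Step 3: The two projections make the same progress.}
Let $\e_0\in(0,1)$. Choose $\e\in(0,\e_0)$ smaller than the distance to $\R\tau$ from each of the other $2m$ vectors in our list. Take it also so small that the set where $\dist(\xi,\R\tau)$ or $\dist(\zeta,\R\tau)$ lies in $(0,\e)$ has measure at most $\e_0$. Let $\delta$ and $n_0$ be given by Proposition \ref{P:qm}. Fix $n\ge n_0$ so large that, outside a set of measure $\e_0$, the first $n$ steps of $u_\omega$ and $v_\omega$ are $\delta$-straight with slopes $\xi(\omega)$ and $\zeta(\omega)$. Let $q$ be the resulting quasi-morphism. Below, constants in $O(\cdot)$ may depend on $n$ and $q$, but not on $s$ or $N$.

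The continuous function $\Psi(\omega)=|q(u_\omega(n))-q(v_\omega(n))|$ is at most $2C_0n$ everywhere. By \eqref{E:agree}, it is at most $2C_0\e n$ outside a set of measure $2\e_0$. So $\int\Psi\,d\nu\le6C_0\e_0n$, and for large $s$,
\[
\sum_{0\le t<T}\Psi(\mathsf S^t\omega_s)\le7C_0\e_0nT.
\]
For some residue class of $t$ modulo $n$, the corresponding part of this sum is at most $7C_0\e_0T$. Cut the sequence $(x_t)$ at the times in this class. There are at most $T/n+2$ pieces, and $q$ has defect at most $\e n$, so
\begin{equation}\label{E:upper}
\big|q\big(u(x_0)^{-1}u(x_T)\big)-q\big(v(x_0)^{-1}v(x_T)\big)\big|\le(7C_0+2)\e_0T+O(1).
\end{equation}

\medskip
\noindent\textbf{Step 4: Evaluating at the endpoints.}
Let $e\in G$ be the image of $b$, of some $a_i$, or of some $(a_ib)^{-1}$. The path $t\mapsto e^t$ is $0$-straight with slope $\phi(e)$. Proposition \ref{P:qm}(2) and the bound on the defect give
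\[
|q(e^s)-sF(\phi(e))|\le(C_0+1)\e s+O(1).
\]
Here $F(\phi(e))=|\phi(a_j)|$ for $e=\bar a_j$, and $F(\phi(e))=0$ in the other cases. So $q(\bar p_j)=s|\phi(a_j)|$ and $q(\bar p_i)=0$ for $i\ne j$, in each case up to an error of $3(C_0+1)\e s+O(1)$. By (H2), we have $q(v(x_0)^{-1}v(x_T))=O(1)$, while
\begin{align*}
q\big(u(x_0)^{-1}u(x_T)\big)&=\sum_i(k_i'-k_i)\,q(\bar p_i)+O(N)\\
&\ge sN|\phi(a_j)|-3m(C_0+1)\e_0sN-O(N).
\end{align*}
Compare this with \eqref{E:upper}, divide by $sN$, and let $s\to\infty$. We obtain
\[
|\phi(a_j)|\le\big((7C_0+2)Q+3m(C_0+1)\big)\e_0.
\]
Since $\e_0$ was arbitrary and $\phi(a_j)\neq0$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:criterion}}
We use the following form of the method of \cite{BDL}. Call two points of $\Z^m$ \emph{neighbors} if they differ by at most $1$ in each coordinate.

\begin{lemma}\label{L:hex}
Let $X$ be a metric space. Suppose that for every $c$ there are $r>0$, $J\geq 1$ and a map $\{0,\dots,J\}^m\to X$ that sends neighbors to points at distance at most $r$, and sends points on opposite faces to points at distance more than $cr$. Then $X$ has Assouad--Nagata dimension at least $m$.
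\end{lemma}

\begin{proof}
A coloring of $X$ with $m$ colors pulls back to the box. By the $m$-dimensional Hex theorem \cite{Gale}, some monochromatic sequence of neighbors joins two opposite faces. Its image is a monochromatic $r$-chain of diameter more than $cr$.
\end{proof}

Let $\bk\in\{0,\dots,N\}^m$, and let $\bk'$ be obtained by adding $l\geq 0$ to the $i$th coordinate. Put $h=p_{i+1}^{k_{i+1}}\cdots p_m^{k_m}$. By (H1),
\[
f_s(\bk)^{-1}f_s(\bk')=\Delta(h)^{-1}L(p_i)^l\Delta(h).
\]
The length of $h$ in $\tG$ is at most a constant times $sN$. So there is $C_2$, independent of $s$, $N$ and $l$, with
\begin{equation}\label{E:mesh}
d_\Gamma(f_s(\bk),f_s(\bk'))\le C_2sN+l\,|L(p_i)|_\Gamma.
\end{equation}

Given $Q$, take $s$ from Proposition \ref{P:faces}, and choose an integer $J\ge\max_i|L(p_i)|_\Gamma$ with $J\geq 1$. For each integer $l\ge1$, consider the map $\bk\mapsto f_s(l\bk)$ on $\{0,\dots,J\}^m$. By \eqref{E:mesh} with $N=Jl$, it sends neighbors to points at distance at most $m(C_2+1)sJl$. It sends points on opposite faces to points at distance more than $QsJl$. Since $Q$ and $m$ are arbitrary, Lemma \ref{L:hex} proves the claim for $\Gamma$.

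For an asymptotic cone, let $l$ run through the integer parts of the scaling constants and take the ultralimit of these maps. The limit is a map of $\{0,\dots,J\}^m$ to the cone, with the corresponding bounds $m(C_2+1)sJ$ and $QsJ$. So Lemma \ref{L:hex} applies again. \qed

\section{Applications}\label{S:apps}

\subsection{Torelli groups}

\begin{proof}[Proof of Theorem \ref{T:Torelli}]
We check the hypotheses of Theorem \ref{T:criterion} with $\Gamma=\cI_g$ and $\tG=\Mod(Y)$.

The reflection $\iota$ reverses orientation, so $\iota T_\alpha\iota=T_{\iota\alpha}^{-1}$. It fixes $\partial Y$ pointwise, so it acts trivially on $E$. Hence $(f_1,f_2)$ acts on $H_1(S;\R)$ as $\Theta(f_1)-\Theta(f_2)$. It follows that $\Delta(h)=(h,h)$ and $L(w)=(w,1)$ take values in $\cI_g$. They satisfy (H1).

The orbit map from $G$ to the marking graph of $Y$ is a quasi-isometry. Define $u,v\colon\Mod(S)\to G$ by composing a coarse inverse of this map with $\pi_Y$ and with $\iota\circ\pi_{\iota Y}$ respectively. By (M4) these maps are Lipschitz on $\Mod(S)$, and hence on $\cI_g$. Moreover, up to uniformly bounded errors,
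\begin{equation}\label{E:equiv}
u((f_1,f_2)x)=\bar f_1u(x),\qquad v((f_1,f_2)x)=\bar f_2v(x),
\end{equation}
and $\rho(u(x),u(x'))=d_Y(x,x')$ and $\rho(v(x),v(x'))=d_{\iota Y}(x,x')$. Taking $x=1$ in \eqref{E:equiv} gives (H2).

For (H3), take $M'$ so large that its hypothesis forces $d_Y(x,x')\ge M$ or $d_{\iota Y}(x,x')\ge M$, where $M$ is the constant for $S$. Suppose $x,x'\in\cI_g$ satisfy this hypothesis and are at distance at most $k$. By (M3a) and (M3d) in $\Mod(S)$, there is an element $z$, at distance from $x$ bounded in terms of $k$, such that $z^{-1}(\partial Y)$ lies in a fixed finite set. The elements $(f_1,f_2)$ form a finite index subgroup of the stabilizer of $\partial Y$. So we can write
\[
x=(f_1,f_2)\,y,
\]
with $y$ in a finite subset of $\Mod(S)$ that depends only on $k$. Since $x$ acts trivially on homology, $(f_1,f_2)$ acts as $y^{-1}$. Thus $\Theta(f_1)-\Theta(f_2)$ takes only finitely many values, and so does $\phi(\bar f_1)-\phi(\bar f_2)$. By \eqref{E:equiv}, $u(x)$ and $v(x)$ are at distance bounded in terms of $k$ from $\bar f_1$ and $\bar f_2$. This gives (H3).
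\end{proof}

\subsection{Right-angled Artin groups}

\begin{proof}[Proof of Theorem \ref{T:RAAG}]
Take four punctures. Then $\tG=G$ is freely generated by two Dehn twists $a$ and $b$, and $\phi(a),\phi(b)$ is a basis of $V$.

Choose an edge $a_1b_1$ of the icosahedron, and let $a_2,b_2$ be the two common neighbors of its endpoints. Delete this edge. The flag complex of the remaining graph is a disk $\mathbb D$ with boundary cycle $a_1,a_2,b_1,b_2$. Now replace each of the eight interior vertices by a pair of adjacent \emph{twins}, each joined to all the vertices that replace its former neighbors. Let $\mathcal A$ be the right-angled Artin group on the resulting graph. Define $\chi\colon\mathcal A\to\phi(G)\cong\Z^2$ by
\[
\chi(a_1)=-\chi(a_2)=\phi(a),\qquad\chi(b_1)=-\chi(b_2)=\phi(b),
\]
and by sending each pair of twins to $\phi(a),\phi(b)$. Let $\Gamma=\ker\chi$.

\medskip
\noindent\textbf{Finiteness.}
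Given a nonzero functional on $V$, call a vertex \emph{dead} if the functional vanishes on its image under $\chi$, and \emph{living} otherwise. By \cite{MMV,BG} and \cite{BR}, $\Gamma$ is of type $F_\infty$ provided that the following holds for every such functional: for each clique of dead vertices, including the empty one, the living vertices adjacent to the whole clique span a contractible flag complex.

Two twins are never both dead. So if the clique contains an interior vertex, the twin of that vertex is a cone point. Otherwise, since doubling vertices does not change the homotopy type of a flag complex, we may work in $\mathbb D$ and regard all interior vertices as living. The set of dead boundary vertices is $\emptyset$, $\{a_1,a_2\}$ or $\{b_1,b_2\}$. In the first case we get $\mathbb D$. In the second, the cliques $\emptyset$, $\{a_1\}$, $\{a_2\}$, $\{a_1,a_2\}$ give a disk, an arc, an arc and a point. The third case is symmetric.

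So $\Gamma$ is of type $F_\infty$. It has finite cohomological dimension, so its classifying space is finitely dominated. Hence $\Gamma\times\Z$ has a finite classifying space \cite{Mather}. This group is normal in the right-angled Artin group $\mathcal A\times\Z$, with quotient $\Z^2$, and it contains $\Gamma$ as an undistorted subgroup. It remains to apply Theorem \ref{T:criterion} to $\Gamma$.

\medskip
\noindent\textbf{The hypotheses.}
For $h\in G$, let $h_i$ be its copy in $\langle a_i,b_i\rangle$. Put $\Delta(h)=h_1h_2$ and $L(w)=w_1$. The subgroup $H=\langle a_1,b_1\rangle\times\langle a_2,b_2\rangle$ is convex in the CAT(0) cube complex of $\mathcal A$. Define $u$ and $v$ by letting $u(x)_1v(x)_2$ be the nearest point of $H$ to $x$. These maps are Lipschitz, and (H1) and (H2) are immediate.

The powers of $a$ and of $b$ move $o$ a bounded distance, so we may take $M'$ larger than this bound. Suppose $d_\Gamma(x,x')\le k$ and $\rho(u(x),u(x'))\ge M'$. Then the geodesic from $u(x)$ to $u(x')$ in the Cayley tree of $G$ contains an $a$-edge and a $b$-edge meeting at some vertex $z$. The two corresponding hyperplanes separate $x$ from $x'$. So $x$ is at distance bounded in terms of $k$ from both cosets $z_1\langle\lk(a_1)\rangle$ and $z_1\langle\lk(b_1)\rangle$.

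In a finitely generated group, the intersection of bounded neighborhoods of two subgroups lies in a bounded neighborhood of their intersection. The only common neighbors of $a_1$ and $b_1$ are $a_2$ and $b_2$. So $x$ is at distance bounded in terms of $k$ from $z_1\langle a_2,b_2\rangle\subset H$, and hence from $u(x)_1v(x)_2$. Since $\chi(x)=0$, this bounds $\chi(u(x)_1v(x)_2)=\phi u(x)-\phi v(x)$. The same argument applies to $v$, because the only common neighbors of $a_2$ and $b_2$ are $a_1$ and $b_1$. This gives (H3).
\end{proof}

\end{document}
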